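\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Es}{\mathcal{E}^\sharp}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}
\title{\bf Complete Dissipation of Energy for a Nonlinear Variational Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper studies the long time behavior of dissipative solutions to the equation
$u_{tt}-c(u)(c(u)u_x)_x=0$, when the wave speed attains a nondegenerate minimum, as it does
for nematic liquid crystals. For generic initial data, of finite energy or of any higher
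Sobolev regularity, every dissipative solution loses all of its energy as $t\to\infty$.
There is no restriction on the size of the data. For every compactly supported perturbation
of the slowest state, the energy carried by waves of bounded slope tends to zero. If the
initial gradient is continuous, the entire energy is then dissipated, provided that no
positive amount of it breaks on a single transversal characteristic.
\end{abstract}

\section{Introduction}

Orientation waves in a nematic liquid crystal are described \cite{HS} by the equation
\begin{equation}\label{eq}
u_{tt}-c(u)\big(c(u)u_x\big)_x=0 ,
\end{equation}
with $c^2(u)=K_1\cos^2u+K_3\sin^2u$. We prescribe the data
\begin{equation}\label{data}
u(0,x)=u_0(x),\qquad u_t(0,x)=u_1(x),
\end{equation}
and allow any wave speed with the following properties.
\begin{itemize}
\item[\bf(A1)] $c$ is smooth, $0<c_0\le c\le c_1$, and $c',c''$ are bounded.
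\item[\bf(A2)] $c(0)=c_0$ and $c''(0)>0$.
\end{itemize}
The nematic speed has both properties whenever $K_1\ne K_3$, after a shift of $u$ by $\pi/2$
if necessary. Smooth solutions preserve the energy
\[
\E(t)\doteq\frac12\int\big[u_t^2+c^2(u)u_x^2\big]\,dx .
\]
We call $\HH$ the Banach space of all data of finite energy, with norm
$|u_0(0)|+\|u_0'\|_{\LL^2}+\|u_1\|_{\LL^2}$.

The gradient of a solution can blow up in finite time \cite{GHZ,GG}, and there are two
natural ways to continue past this wave breaking. {\bf Conservative} solutions keep the
energy that concentrates. Their existence, uniqueness and generic structure were established
in \cite{BZ,HR,BCZ,BC}. {\bf Dissipative} solutions discard it. For monotone $c$ they were
constructed by Zhang and Zheng \cite{ZZ}, and then by Bressan and Huang \cite{BH} through a
discontinuous semilinear system in characteristic coordinates.

We ask how much of its energy a dissipative solution eventually loses. For genuinely
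nonlinear conservation laws, the corresponding question is answered by the decay theory of
Glimm and Lax \cite{GL}. For (\ref{eq}), the available evidence suggests that a large part of
the energy should survive. If $c$ is increasing, rarefactive waves never break. For the
Hunter--Saxton equation, which is an asymptotic model of (\ref{eq}) with explicit solutions,
the energy of the increasing part of the initial profile is retained forever \cite{BCo,GaL}.
We know of no published result that determines the limit energy for (\ref{eq}) itself.

For the physical wave speed, we show that typically nothing survives.
\begin{itemize}
\item For a dense $G_\delta$ set of data in $\HH$, or in $H^s\times H^{s-1}$ with any
$s\ge1$, every dissipative solution satisfies $\E(t)\to0$. This does not hold for all data in
$H^1\times\LL^2$.
\item For all compactly supported data, $(u_t,u_x)\to0$ in $\LL^1+\LL^2$. In particular, no
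energy escapes to infinity in the form of a free wave.
\item For all compactly supported data in $\C^1\times\C^0$ one has $\E(t)\to0$, provided that
no positive amount of energy breaks on one characteristic of the opposite family.
\end{itemize}
Each statement applies to all dissipative solutions with the given data. Uniqueness is
neither used nor claimed.

The mechanism can be seen in the model system
\begin{equation}\label{model}
\zeta_Y=-u,\qquad\qquad u_X=\theta\,\zeta ,
\end{equation}
which is a Lagrangian form of the cubic asymptotic equation studied in \cite{BZZ}. Here $X$
labels the backward waves, $Y$ plays the role of time, and $\zeta$ is the reciprocal of the
slope. The weight $\theta$ drops from $1$ to $0$ when $\zeta$ vanishes, i.e.\ when the wave
breaks. Since no wave can overtake a front that moves with the minimal speed, $u$ has to
approach zero along each characteristic. As $\zeta$ keeps its sign, this forces $\zeta\to0$
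on the surviving waves. The main difficulty is that $c'(0)=0$, so that the steepening becomes
weaker and weaker and may take infinite time. Indeed, $u=\zeta=e^{X-Y}$ solves (\ref{model})
and never breaks. We rule out this behavior in two ways. On an interval where $\zeta\ge0$ the
function $u$ is increasing, hence a surviving wave protects all the less steep waves ahead of
it. This is incompatible with a continuous slope. Alternatively, the surviving waves become
so steep that a pulse of amplitude $o(t^{-1/2})$ destroys them, and such a pulse is weak
enough to arrive from a distance of order $t$ without breaking on its way.

The coordinates we use go back to \cite{BZ,HR}, and the rule that removes broken waves is
adapted from \cite{BH}. Section 2 sets up the semilinear system and ends with the statements
of the theorems. Section 3 provides existence and compactness of solutions, which we need
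without a sign condition on $c'$. Section 4 contains the decay estimates. Complete
dissipation is proved in Section 5 for continuous data, and in Section 6 for generic data.

\section{A semilinear system with weights}

For a smooth solution, the variables $R\doteq u_t+cu_x$ and $S\doteq u_t-cu_x$ satisfy
\[
R_t-cR_x=\frac{c'}{4c}(R^2-S^2),\qquad S_t+cS_x=\frac{c'}{4c}(S^2-R^2).
\]
We write $R_0,S_0$ for their initial values and $\E_0=\frac14\int(R_0^2+S_0^2)\,dx$ for the
initial energy. Let $X$ and $-Y$ be the initial points of the backward and of the forward
characteristic through $(t,x)$. The half plane $t\ge0$ corresponds to $\Omega$, where
\[
\Omega\doteq\{X+Y\ge0\},\qquad \Omega_M\doteq\Omega\cap\{X\le M,\ Y\le M\}.
\]
Define $\alpha,\beta>0$ by $x_X=c^{1/2}\alpha^2$ and $x_Y=-c^{1/2}\beta^2$, and set
\[
\rho\doteq\alpha R,\qquad \sigma\doteq\beta S,\qquad k(u)\doteq\frac{c'(u)}{4c^{3/2}(u)} .
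\]
One then finds the following equations, with $\theta=\eta=1$:
\begin{align}
\alpha_Y&=-k\,\eta\beta^2\,\rho,& \rho_Y&=-k\,\eta\sigma^2\,\alpha,&
u_Y&=c^{-1/2}\,\eta\beta\sigma,\label{sY}\\
\beta_X&=-k\,\theta\alpha^2\,\sigma,& \sigma_X&=-k\,\theta\rho^2\,\beta,&
u_X&=c^{-1/2}\,\theta\alpha\rho .\label{sX}
\end{align}
At the boundary point $(X,Y)=(x,-x)$ one has $t=0$ and
\begin{equation}\label{bd}
u=u_0(x),\qquad \alpha=\beta=\big(4c(u_0(x))\big)^{-1/4},\qquad
\rho=\alpha R_0(x),\qquad \sigma=\beta S_0(x).
\end{equation}
The original coordinates are recovered from
\begin{equation}\label{tx}
dt=c^{-1/2}\big(\theta\alpha^2dX+\eta\beta^2dY\big),\qquad
dx=c^{1/2}\big(\theta\alpha^2dX-\eta\beta^2dY\big).
\end{equation}

A backward wave breaks when $\alpha=0$, and a forward wave when $\beta=0$. If we keep
$\theta=\eta=1$ we get the conservative solution. For dissipative solutions, the weights
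$\theta,\eta$ are the fractions of the two waves that are still present, and obey the
following rule.
\begin{itemize}
\item[\bf(D)] For a.e.\ $X$, the map $Y\mapsto\theta(X,Y)\in[0,1]$ is nonincreasing, right
continuous, and equal to $1$ at $Y=-X$. It is locally constant where $\alpha>0$, and vanishes
where $\alpha<0$. The same holds for $X\mapsto\eta(X,Y)$, with $\beta$ in place of $\alpha$.
\end{itemize}

\noindent{\bf Definition.} A {\bf dissipative solution} consists of a continuous function $u$
and measurable functions $\alpha,\rho,\beta,\sigma,\theta,\eta$ on $\Omega$ satisfying
(\ref{bd}) and (D), such that (\ref{sY}) holds in integral form on a.e.\ vertical line and
(\ref{sX}) on a.e.\ horizontal line. Setting $m\doteq1+|R_0|+|S_0|$, we require
$(\alpha,\rho)/m(X)$ and $(\beta,\sigma)/m(-Y)$ to be locally bounded. Solutions on $\Omega_M$
are defined in the same way.

\medskip
The cut-off in \cite{BH} amounts to setting $\theta=0$ at the first zero of $\alpha$, and is a
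special case of (D). When $c'$ changes sign, $\alpha$ can touch zero and become positive
again. Rule (D) allows such a wave to be kept or removed. This freedom makes the set of
solutions closed under limits; compare the failure of continuous dependence found in
\cite{BZZ}. Our decay theorems hold whatever choice is made.

The energy removed at breaking, and the total energy left at time $T$, are
\[
\nu\doteq-\tfrac12c^{1/2}\big(\rho^2\theta_Y+\sigma^2\eta_X\big)\ge0,\qquad\quad
\Es(T)\doteq\E_0-\nu\big(\{t\le T\}\big).
\]
The function $\Es$ is nonincreasing. Besides $\E$, it counts any energy that is concentrated
but not removed. As for the conservative solutions of \cite{BZ}, at a.e.\ time such energy can
only lie where $c'(u)=0$.

\begin{stat}{Theorem 1 (existence)}
Assume (A1). For all data in $\HH$ there exists a dissipative solution. Every dissipative
solution defines through (\ref{tx}) a H\"older continuous weak solution $u(t,x)$ of
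(\ref{eq})--(\ref{data}), with $\E(t)\le\Es(t)$ for all $t\ge0$.
\end{stat}

\begin{stat}{Theorem 2 (absence of radiation)}
Assume (A1)--(A2), and let $(u_0,u_1)\in H^1\times\LL^2$ have compact support. Then every
dissipative solution satisfies
\[
\lim_{t\to\infty}\int\Big(\min\{|R|,R^2\}+\min\{|S|,S^2\}\Big)(t,x)\,dx=0 .
\]
\end{stat}

The next result uses a nondegeneracy condition. It says that the waves which break on any
single characteristic of the opposite family carry no energy.
\begin{itemize}
\item[\bf(N)] For every $X$, the set $\{Y;\ \beta(X,Y)=0,\ \eta(X-,Y)>0\}$ has measure zero.
For every $Y$, the set $\{X;\ \alpha(X,Y)=0,\ \theta(X,Y-)>0\}$ has measure zero.
\end{itemize}

\begin{stat}{Theorem 3 (complete dissipation for continuous data)}
Assume (A1)--(A2), and let $(u_0,u_1)\in\C^1\times\C^0$ have compact support. Then every
dissipative solution with property (N) satisfies $\Es(t)\to0$ as $t\to\infty$.
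\end{stat}

\begin{stat}{Theorem 4 (generic complete dissipation)}
Assume (A1)--(A2). Let $\mathcal X$ be either $\HH$ or $H^s(\R)\times H^{s-1}(\R)$, with
$s\ge1$. There is a dense $G_\delta$ subset of $\mathcal X$ such that, for data in this set,
every dissipative solution satisfies
\[
\lim_{t\to\infty}\E(t)=\lim_{t\to\infty}\Es(t)=0 .
\]
\end{stat}

Condition (N) plays no role in Theorems 2 and 4. We do not know whether it can be dropped
from Theorem 3, and we obtain no rate of decay for the energy.

\section{Global existence and compactness}

We prove Theorem 1 in six steps.

\step{1} By (D), the measure $\theta_Y$ is concentrated on $\{\alpha=0\}$. Hence
$\theta\alpha\ge0$ is absolutely continuous in $Y$, with $(\theta\alpha)_Y=\theta\alpha_Y$.
Likewise $(\eta\beta)_X=\eta\beta_X$. By continuity, the equations for $u$ thus hold on every
coordinate line. Since
$(c^{\pm1/2})_Y=\pm2kc^{\pm1/2}\eta\beta\sigma$ and
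$(c^{\pm1/2})_X=\pm2kc^{\pm1/2}\theta\alpha\rho$, we obtain
\begin{align}
\big(c^{\pm1/2}\theta\alpha^2\big)_Y\pm\big(c^{\pm1/2}\eta\beta^2\big)_X&=0,\label{b1}\\
\big(c^{\pm1/2}\theta\rho^2\big)_Y\pm\big(c^{\pm1/2}\eta\sigma^2\big)_X
&=c^{\pm1/2}\big(\rho^2\theta_Y\pm\sigma^2\eta_X\big).\label{b2}
\end{align}
By (\ref{b1}), the forms in (\ref{tx}) are closed. By Fubini's theorem, these identities can
be integrated over any bounded set whose horizontal and vertical sections are intervals.
For the triangle $\Delta=\Omega\cap\{X'\le X,\,Y'\le Y\}$ this gives
\begin{equation}\label{tri}
\begin{split}
\int_{-Y}^Xc^{1/2}\theta\alpha^2(X',Y)\,dX'+\int_{-X}^Yc^{1/2}\eta\beta^2(X,Y')\,dY'&=X+Y,\\
\int_{-Y}^Xc^{1/2}\theta\rho^2(X',Y)\,dX'+\int_{-X}^Yc^{1/2}\eta\sigma^2(X,Y')\,dY'
&=\int_{-Y}^X\frac{R_0^2+S_0^2}2\,dx-2\nu(\Delta).
\end{split}
\end{equation}
Gronwall's inequality now yields a constant $K_0=K_0(M,\E_0)$ such that
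\begin{equation}\label{apr}
|(\alpha,\rho)|\le K_0\,m(X),\qquad |(\beta,\sigma)|\le K_0\,m(-Y)\qquad\hbox{on }\Omega_M .
\end{equation}

\step{2} We regard (\ref{sY}) as an ODE for $(\alpha,\rho,u)$ which depends linearly on
${\bf b}\doteq\eta(\beta^2,\beta\sigma,\sigma^2)$. Similarly, (\ref{sX}) is an ODE driven by
${\bf a}\doteq\theta(\alpha^2,\alpha\rho,\rho^2)$. Given $K,K'$ and $m\in\LL^2_{loc}$, let
$\mathcal B$ be the set of all ${\bf b}\in\LL^1(\Omega_M;\R^3)$ such that
\[
|{\bf b}(\cdot,Y)|\le Km^2(-Y),\qquad
\hbox{Tot.Var.}\{{\bf b}(\cdot,Y)\}\le K'm^2(-Y)\qquad\hbox{for a.e. }Y .
\]
This set is convex, and it is compact and metrizable in the weak topology. The set
$\mathcal A$ is defined symmetrically.

\begin{stat}{Lemma 1}
Let ${\bf b}_j\rightharpoonup{\bf b}$ in $\mathcal B$, and let the boundary data converge a.e.
Along a subsequence, the solutions $(\alpha_j,\rho_j,u_j)$ of (\ref{sY}) converge uniformly on
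a.e.\ vertical line to the solution $(\alpha,\rho,u)$ driven by $\bf b$. If $\theta_j$
satisfies (D) relative to $\alpha_j$, then every weak limit $\theta$ satisfies (D) relative
to $\alpha$.
\end{stat}

\noindent{\bf Proof.} The functions $\int_{-X}^Y{\bf b}_j\,dY'$ have uniformly bounded
variation in $X$ and are equicontinuous in $Y$. By Helly's theorem, along a subsequence
${\bf b}_j(X,\cdot)\rightharpoonup{\bf b}(X,\cdot)$ in $\LL^1$ for a.e.\ $X$. The first claim
follows from Ascoli's theorem and uniqueness for the ODE. By Mazur's lemma, $\theta$ is the
a.e.\ limit of convex combinations of the tails of the sequence $(\theta_j)$. On a compact
interval where $\alpha(X,\cdot)$ is positive (negative), all $\theta_j(X,\cdot)$ with $j$
large are constant (zero). Hence the right continuous representative of $\theta$
satisfies (D). \qed

\step{3} We construct a solution on $\Omega_M$. Take $K=4K_0^2$. Given
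$({\bf a},{\bf b})\in\mathcal A\times\mathcal B$, let $(\alpha,\rho,u^-)$ solve (\ref{sY}) and
let $(\beta,\sigma,u^+)$ solve (\ref{sX}), with boundary data (\ref{bd}). Introduce the cut-offs
\[
\chi^-\doteq\min\Big\{1,\frac{Km^2(X)}{\alpha^2+\rho^2}\Big\},\qquad
\chi^+\doteq\min\Big\{1,\frac{Km^2(-Y)}{\beta^2+\sigma^2}\Big\}.
\]
Let $F({\bf a},{\bf b})$ be the set of all pairs
$\big(\chi^-\theta(\alpha^2,\alpha\rho,\rho^2),\ \chi^+\eta(\beta^2,\beta\sigma,\sigma^2)\big)$
with $\theta,\eta$ satisfying (D). This set is nonempty and convex. By Gronwall's inequality,
the supremum and the variation of $(\alpha,\rho)(X,\cdot)$ are at most $Cm(X)$, with $C$
independent of $K'$, and similarly for $(\beta,\sigma)$. Thus $F$ takes values in
$\mathcal A\times\mathcal B$ if $K'$ is large. By Lemma 1 its graph is closed. We now use the
Kakutani--Fan theorem \cite{F}: a multifunction with closed graph and nonempty convex values,
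from a compact convex subset of a locally convex space into itself, has a fixed point.

For this fixed point, let $s\le2M$ be the largest number such that $\chi^\pm=1$ a.e.\ on the
region $X+Y\le s$. Set $P\doteq\theta\eta(\beta^2\rho^2+\alpha^2\sigma^2)$ and
$V(u)\doteq\int_0^uc^{1/2}$. On this region we have
$(\theta\alpha\rho)_Y=-k(u^-)P$ and $(\eta\beta\sigma)_X=-k(u^+)P$. On the boundary,
$\alpha\rho-\beta\sigma=V(u_0)_x$. Therefore
\[
V(u^-)-V(u^+)=\iint_\Delta\big(k(u^-)-k(u^+)\big)P\,dX'dY' .
\]
Since $P\le Cm^2(X)m^2(-Y)$, Gronwall's inequality gives $u^-=u^+$, and this function is
continuous. We thus have an exact solution for $X+Y\le s$, which satisfies (\ref{apr}). The
functions $(\alpha,\rho)/m(X)$ are equicontinuous in $Y$, and $(\beta,\sigma)/m(-Y)$ in $X$.
Hence the cut-offs equal $1$ on a larger region, unless $s=2M$. So the solution is defined on
all of $\Omega_M$.

\step{4} A global solution is provided by the next lemma, with constant data and $M_j=j$.

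\begin{stat}{Lemma 2}
Consider dissipative solutions on $\Omega_{M_j}$, where $M_j\to\infty$, whose data converge
in $\HH$. A subsequence converges, in the sense of Lemma 1, to a dissipative solution on
$\Omega$ with the limit data. If all the solutions are global, then along this subsequence
$\limsup\Es_j(\infty)\le\Es(\infty)$.
\end{stat}

\noindent{\bf Proof.} We can assume that $R_{0,j},S_{0,j}$ converge a.e.\ and are dominated by
one function in $\LL^2$. By (\ref{apr}), on each $\Omega_M$ the $u_j$ are equicontinuous and
the pairs $({\bf a}_j,{\bf b}_j)$ lie in a fixed set $\mathcal A\times\mathcal B$. Lemma 1 and a
diagonal argument give the limit solution. From the second identity in (\ref{tri}) with
$X=Y=M$ we get $\int_n^{n+1}\nu_j(\Omega_M)\,dM\to\int_n^{n+1}\nu(\Omega_M)\,dM$ for each $n$.
Hence $\liminf\nu_j(\Omega)\ge\nu(\Omega)$. \qed

\step{5} We now return to the variables $t,x$. Integrating (\ref{tx}) along the two sides of
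$\Delta$ shows that $X-x$ and $Y+x$ both lie in $[c_0t,c_1t]$. The continuous map
$\Lambda:(X,Y)\mapsto(t,x)$ is therefore proper. Since it is a homeomorphism between the
boundaries, it maps $\Omega$ onto the half plane.

By (\ref{tri}) and the Cauchy--Schwarz inequality, the increments along a horizontal or
vertical segment satisfy $|\delta u|\le C|\delta t|^{1/2}$. Join two points $(X_i,Y_i)$, with
$X_1\le X_2$, through the corner $(X_2,Y_1)$. If $Y_1\le Y_2$ then $t$ is monotone along this
path. Otherwise $x$ is monotone, and $|dx|\ge c_0|dt|$. In both cases the variation of $t$
along the path is at most $|t_2-t_1|+|x_2-x_1|/c_0$. Hence $u$ is a function of $(t,x)$,
H\"older continuous with exponent $1/2$. The same argument shows that $t_Xt_Y=0$ a.e.\ on the
set where $\Lambda$ is not one-to-one.

In the coordinates $\int m^2(X)dX$, $\int m^2(-Y)dY$, both $\Lambda$ and $u$ are locally
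Lipschitz. The area formula thus applies and gives
\begin{equation}\label{area}
dx\,dt=2\theta\eta\alpha^2\beta^2\,dX\,dY .
\end{equation}
In particular, $R\doteq\rho/\alpha$ and $S\doteq\sigma/\beta$ are defined for a.e.\ $(t,x)$. We have
\[
dx\wedge du=\frac{R+S}2\,dx\wedge dt,\qquad du\wedge dt=\frac{R-S}{2c}\,dx\wedge dt,
\]
and the left hand sides vanish where the Jacobian does. By Stokes' theorem, $u_t=(R+S)/2$ and
$u_x=(R-S)/2c$ in the sense of distributions.

For $\phi\in\C^1_c([0,\infty[\,\times\R)$, formula (\ref{area}) yields
\begin{multline*}
\iint\big[\phi_tu_t-(c\phi)_x\,cu_x\big]dx\,dt\\
=\iint c^{1/2}\Big[\theta\alpha\rho\,\phi_Y+\eta\beta\sigma\,\phi_X
-2k\theta\eta(\beta\rho-\alpha\sigma)^2\,{\bf 1}_{\{\alpha\beta\ne0\}}\,\phi\Big]dX\,dY .
\end{multline*}
The indicator can be omitted. Indeed, $k\eta\beta^2\rho=-\alpha_Y=0$ a.e.\ on $\{\alpha=0\}$,
and $k\theta\alpha^2\sigma=0$ a.e.\ on $\{\beta=0\}$. Since
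\[
(c^{1/2}\theta\alpha\rho)_Y=(c^{1/2}\eta\beta\sigma)_X
=-c^{1/2}k\theta\eta(\beta\rho-\alpha\sigma)^2 ,
\]
an integration by parts leaves only the boundary term $-\int u_1\phi(0,x)\,dx$. So $u$ is a
weak solution of (\ref{eq})--(\ref{data}).

\step{6} Let $Y_T(X)\doteq\max\{Y;\ t(X,Y)\le T\}$, and define $X_T(Y)$ similarly. We integrate
(\ref{b2}) over $\Omega_M\cap\{t\le T\}$ and let $M\to\infty$. By (\ref{tri}), the fluxes
through the lateral sides are controlled by the initial energy on $\{|x|\ge M-2c_1T\}$, and
tend to zero. Hence
\begin{equation}\label{Es}
2\Es(T)=\int c^{1/2}\theta\rho^2\big(X,Y_T(X)\big)dX+\int c^{1/2}\eta\sigma^2\big(X_T(Y),Y\big)dY .
\end{equation}
On the other hand, let $f\ge0$ be continuous. By (\ref{area}) and the relation
$t_Y=c^{-1/2}\eta\beta^2$, for a.e.\ $T$ one has
\begin{equation}\label{slice}
\int f\big(R(T,x)\big)dx=2\int_{\{\alpha\ne0\}}
\Big[c^{1/2}\theta\alpha^2f(\rho/\alpha)\Big]\big(X,Y_T(X)\big)\,dX ,
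\end{equation}
and similarly for $S$. Taking $f(R)=R^2$ gives $\E(T)\le\Es(T)$ for a.e.\ $T$. By this bound,
the continuity of $u$, and the equation, $u_t$ and $u_x$ are weakly continuous in time with
values in $\LL^2$. The inequality then holds for every $T$, by lower semicontinuity. \qed

\section{Decay estimates for outgoing waves}

From now on (A2) is assumed. We rescale time so that $c_0=1/4$. Let the data be supported in
$[-r,r]$, and consider a dissipative solution on $\Omega_N$, where $N\le\infty$. No constant in
this section depends on $N$ or on the choice of the solution. Each estimate has a symmetric
version, obtained from the reflection $x\mapsto-x$.

\step{1} By (\ref{tri}), where $X\le-r$ or $Y\le-r$ the solution is at rest:
\[
u=\rho=\sigma=0,\qquad\alpha=\beta=\theta=\eta=1 .
\]
The distance from the left front, $\xi\doteq x+c_0t+r$, satisfies
\[
\xi_X=c^{-1/2}(c+c_0)\theta\alpha^2\ge0,\qquad \xi_Y=-c^{-1/2}(c-c_0)\eta\beta^2\le0 .
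\]
Moreover $\xi(-r,Y)=0$ and $\xi(X,-X)=X+r$. Hence
\begin{equation}\label{xi}
0\le\xi\le X+r\qquad\hbox{for }X\ge-r .
\end{equation}

Let $(\phi,\psi)$ be either a pair of constants or the scaling multiplier $(t+r/c_0,\,x)$.
Since $ct_Y+x_Y=ct_X-x_X=0$, from (\ref{b2}) we get
\begin{equation}\label{mult}
\Big(c^{-1/2}(c\phi+\psi)\theta\rho^2\Big)_Y+\Big(c^{-1/2}(c\phi-\psi)\eta\sigma^2\Big)_X\le0 ,
\end{equation}
provided that $c\phi\ge|\psi|$ on $\{X,Y\ge-r\}$. For the scaling multiplier, (\ref{xi}) and its
symmetric version give $c\phi\pm\psi\ge(c-c_0)\phi$ on this set. In addition
$\phi(X,Y)\ge\phi(-r,Y)\ge Y$ when $X\ge-r$, $Y\ge r$. Integrating (\ref{mult}), we find
\begin{equation}\label{H}
H(Y)\doteq\int_{-r}^Nc^{-1/2}(c-c_0)\theta\rho^2(X,Y)\,dX\le\frac{C_0}Y\qquad(r\le Y\le N),
\end{equation}
where $C_0$ depends only on $c$, $r$ and $\E_0$. Next we take $(\phi,\psi)=(1,-c_0)$ and
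integrate over a rectangle with lower left corner $(-r,Y)$. This gives
\begin{equation}\label{flux}
\int_Y^Nc^{1/2}\eta\sigma^2(X,Y')\,dY'\le\frac{C_0}Y\qquad\hbox{for all }X\in[-r,N].
\end{equation}
If $N=\infty$ we can also integrate over $\{X\ge-r,\ Y>L,\ t\le T\}$. For all $T$ and $L\ge r$
we obtain
\begin{equation}\label{tail}
\int_L^\infty c^{1/2}\eta\sigma^2\big(X_T(Y),Y\big)dY\le\frac{C_0}L,\qquad
\int_L^\infty c^{1/2}\theta\rho^2\big(X,Y_T(X)\big)dX\le\frac{C_0}L .
\end{equation}
It thus suffices to follow the waves whose labels lie in a bounded interval.

\step{2} Fix $L\in[r,N]$ and set $I\doteq[-r,L]$. The constants $C$ may now depend on $L$.
By (\ref{xi}) and (\ref{tri}), for $Y\ge r$ and $X\in I$ we have
\begin{equation}\label{len}
\int_I\theta(\alpha^2+\rho^2)(X',Y)\,dX'\le C,\qquad\quad
\int_r^N(c-c_0)\eta\beta^2(X,Y')\,dY'\le C .
\end{equation}
The equation for $u_X$, together with (\ref{H}) and (\ref{len}), gives
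\[
\Big|\int_0^{u(X,Y)}\sqrt{c(s)-c_0}\,ds\Big|\le C\,H(Y)^{1/2}\le CY^{-1/2}.
\]
By (A2), there is $Y_1$ such that $|u|\le CY^{-1/4}$ for $X\in I$, $Y\ge Y_1$. Increasing $Y_1$,
we can assume that on this range of values $k$ is increasing, and that $k^2$, $u^2$ and
$c-c_0$ are comparable.

We now solve (\ref{sX}) on $I$, starting from $(\beta,\sigma)=(1,0)$. By (\ref{len}), both
functions are bounded. Hence $|\sigma|\le C\int_I|k|\theta\rho^2dX\le CH^{1/2}$, and
$|\beta-1|\le C\sup|k|\,\sup|\sigma|$. For $Y_1$ large we thus have $\beta\ge1/2$, hence
$\eta=1$. Altogether, for $X\in I$ and $Y\ge Y_1$,
\begin{equation}\label{dec}
|u|\le CY^{-1/4},\qquad|\sigma|\le CY^{-1/2},\qquad|\beta-1|\le CY^{-3/4},\qquad
\int_{Y_1}^Nu^2\,dY\le C .
\end{equation}

\step{3} Where $\rho\ne0$, the reciprocal slope $\zeta\doteq\alpha/\rho$ satisfies
\begin{equation}\label{ric}
\zeta_Y=-k\beta^2+k\sigma^2\zeta^2 .
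\end{equation}
The next lemma reduces the system to a perturbation of (\ref{model}).

\begin{stat}{Lemma 3}
Let $Y_1$ be large enough, $Y_0\ge Y_1$ and $X\in I$. Set
$n_0\doteq|\rho(X,Y_0)|+Y_0^{-1/2}|\alpha(X,Y_0)|$. Then for $Y\ge Y_0$
\begin{equation}\label{l3a}
|\alpha(X,Y)|\le Cn_0Y^{1/2},\qquad|\rho(X,Y)-\rho(X,Y_0)|\le Cn_0Y_0^{-3/4}.
\end{equation}
If $|\zeta(X,Y)|\le\kappa Y^{1/2}$ for $Y\ge Y_0$, then
\begin{equation}\label{l3b}
\int_{Y_0}^N|\zeta_Y+k|\,dY\le C(1+\kappa^2)\,Y_0^{-1/4}.
\end{equation}
\end{stat}

\noindent{\bf Proof.} Summing (\ref{flux}) over dyadic intervals, we get
$\int_{Y_0}^NY^\gamma\sigma^2dY\le CY_0^{\gamma-1}$ for $\gamma=\frac14,\frac34$. Let $\rho^*$
be the maximum of $|\rho|$ on $[Y_0,Y]$. Since $\int k^2dY\le C$, on this interval
$|\alpha(X,Y')|\le C(n_0+\rho^*)\sqrt{Y'}$. Hence
\[
\int_{Y_0}^Y|\rho_Y|\,dY'=\int_{Y_0}^Y|k|\sigma^2|\alpha|\,dY'\le C(n_0+\rho^*)Y_0^{-3/4}.
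\]
For $Y_1$ large this implies $\rho^*\le2n_0$, and (\ref{l3a}) follows. Finally, by (\ref{dec})
and the Cauchy--Schwarz inequality, $\int_{Y_0}^N|k||\beta^2-1|\,dY\le CY_0^{-1/4}$. Since
$|k|\sigma^2\zeta^2\le C\kappa^2Y^{3/4}\sigma^2$, (\ref{ric}) gives (\ref{l3b}). \qed

\step{4} We can now prove Theorem 2. Let $N=\infty$. By (\ref{apr}) and Lemma 3 with $Y_0=Y_1$,
\begin{equation}\label{dom}
|\rho|+Y^{-1/2}|\alpha|\le Cm(X)\qquad\hbox{for }X\in I,\ Y\ge Y_1 .
\end{equation}
Using (\ref{l3a}) again, we see that $\rho(\cdot,Y)$ converges to a limit $\rho_\infty$, a.e.\ and
in $\LL^2(I)$. By (\ref{len}) and (\ref{dom}), the functions
$\theta\alpha\rho(\cdot,Y)=V(u)_X$ are equi-integrable on $I$. Since $u\to0$ uniformly, they
converge weakly to zero in $\LL^1(I)$. At this point we use the sign condition
$\theta\alpha\ge0$, which distinguishes dissipative solutions. It yields
\begin{equation}\label{key}
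\int_I\theta\alpha|\rho|\,dX\le\int_I\theta\alpha\rho\;{\rm sign}\,\rho_\infty\,dX
+2\int_I\theta\alpha\,|\rho-\rho_\infty|\,dX\ \longrightarrow\ 0\qquad\hbox{as }Y\to\infty .
\end{equation}

By (\ref{len}) we have $t=2Y+O(1)$ for $X\in I$, hence $Y_T(X)=T/2+O(1)$. Moreover
$\int_I|(\theta\alpha\rho)_Y|\,dX\le CY^{-1/4}$. Therefore (\ref{key}) also holds along the curves
$Y=Y_T(X)$, as $T\to\infty$. By (\ref{slice}) and (\ref{tail}), for a.e.\ $T$,
\[
\int\min\{|R|,R^2\}\,dx\le2\int_Ic^{1/2}\theta\alpha|\rho|\big(X,Y_T(X)\big)dX+\frac{2C_0}L
=o(1)+\frac{2C_0}L .
\]
Here $L$ is arbitrary. The integrand on the left is comparable to the convex function
$\sqrt{1+R^2}-1$, so the exceptional times are covered by weak lower semicontinuity. The
estimate for $S$ is symmetric. \qed

\section{Complete dissipation for continuous data}

In this section we prove Theorem 3.

\step{1} Since the data are continuous, all variables are locally bounded. Set
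$A\doteq k\eta\beta^2$ and $B\doteq k\eta\sigma^2$ on $\Omega$. Outside $\Omega$ we set $A=B=0$ and
$\theta=1$. By (N), for every $X$ and a.e.\ $Y>-X$,
\begin{equation}\label{alt}
\hbox{either}\quad\beta(X,Y)\ne0\quad\hbox{or}\quad\eta(X-,Y)=0 .
\end{equation}
In both cases $\eta(\cdot,Y)$ is continuous at $X$. Hence $X\mapsto(A,B)(X,\cdot)$ is continuous
with values in $\LL^1_{loc}$. The linear equations $\alpha_Y=-A\rho$, $\rho_Y=-B\alpha$ then define
$(\alpha,\rho)$ as a continuous, nonvanishing function on the whole plane. Let
$w\doteq2\arg(\alpha+i\rho)$ be the continuous branch which equals $2\arctan R_0$ on
$\partial\Omega$. It satisfies
\begin{equation}\label{w}
w_Y=2A\sin^2\frac w2-2B\cos^2\frac w2 .
\end{equation}
For a label $X$ at which (D) holds, set $\tau(X)\doteq\inf\{Y;\ \theta(X,Y)=0\}$. We say that
$X$ is {\it alive} at $Y$ if $Y<\tau(X)$. By (D), $|w|\le\pi$ as long as $X$ is alive, and
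$w=\pm\pi$ at $Y=\tau(X)$.

\step{2} The next lemma shows that the removal of broken waves creates no jump in the slope.

\begin{stat}{Lemma 4}
Let $\mathcal S$ be the support of the measure $\theta(X,Y_0)\,dX$, and let $]a,b[$ be a bounded
component of its complement. Then $w(a,Y_0)=w(b,Y_0)$.
\end{stat}

\noindent{\bf Proof.} Choose labels $X_1,X_2,\ldots\in\,]a,b[$, none of them alive at $Y_0$, with the
following property. If $q$ is rational, $J\subset\,]a,b[$ is an interval with rational endpoints,
and $J\cap\{\tau>q\}$ has positive measure, then this set contains some $X_j$. In particular the
sequence is dense in $]a,b[$. Let the $n$-th grid consist of $X_1,\ldots,X_n$, together with two
labels alive at $Y_0$, one in $[a-\frac1n,a]$ and one in $[b,b+\frac1n]$.

Going backward from $Y_0$ to $Y_*\doteq-b-2$, we select at each $Y$ two labels $a_n(Y)<b_n(Y)$,
consecutive among the grid labels alive at $Y$. Set
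\[
d_n(Y)\doteq\big|w(b_n(Y),Y)-w(a_n(Y),Y)\big| .
\]
At $Y_0$ there is only one choice. We keep the pair until we reach a value of $Y$ at which some
grid labels between $a_n$ and $b_n$ die. These labels split $[a_n,b_n]$ into subintervals, and we
continue with one on which the increment of $w$ has the largest modulus. At the splitting points
$w=\pm\pi$, and at the two ends $|w|\le\pi$. Hence this modulus is at least $d_n$. Thus, as $Y$
increases, $d_n$ has no upward jumps. Between jumps, (\ref{w}) gives $d_n'\le Cd_n+e_n$, where
\[
e_n(Y)\doteq2\big|A(b_n,Y)-A(a_n,Y)\big|+2\big|B(b_n,Y)-B(a_n,Y)\big|\cos^2\frac{w(a_n,Y)}2 .
\]
The $e_n$ are uniformly bounded, and $d_n(Y_*)\to0$ because $R_0$ is continuous. By Gronwall's
inequality, it suffices to show that $e_n\to0$ a.e.\ along a subsequence.

By Helly's theorem we can assume that $[a_n(Y),b_n(Y)]\to[a(Y),b(Y)]$ for every $Y$. These
intervals increase with $Y$. By the choice of the $X_j$, we have $\theta(\cdot,Y)=0$ a.e.\ on
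$[a(Y),b(Y)]$. All labels near $-Y$ are alive at $Y$, so this interval can contain $-Y$ only if it
is a single point. This happens for at most one $Y$. If $b(Y)<-Y$, then $e_n(Y)=0$ for $n$ large.

Assume now $a(Y)>-Y$. By (\ref{sX}), the functions $u,\beta,\sigma$ and $A$ are continuous in $X$ and
constant on $[a(Y),b(Y)]$. So the first term of $e_n$ tends to zero. For the second term there are
two cases.

\smallskip\noindent
CASE 1: $a(Y')=a(Y)$ for some $Y'>Y$. Then $a(Y)$ belongs to the countable set of values taken by
$a(\cdot)$ at rational points. For a.e.\ such $Y$, (\ref{alt}) therefore holds at $X=a(Y)$. Either
$\beta\ne0$ on $[a(Y),b(Y)]$, so that $\eta$ is constant near this interval, or
$\eta(a(Y)-,Y)=0$. In both cases $B(b_n,Y)-B(a_n,Y)\to0$.

\smallskip\noindent
CASE 2: $a(Y')<a(Y)$ for all $Y'>Y$. Given $Y'$, for $n$ large we have $a_n(Y')<a_n(Y)$. The label
$a_n(Y)$ must then die in $]Y,Y']$, whence $|\cos\frac12w(a_n(Y),Y)|\le C(Y'-Y)$. Since $Y'$ is
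arbitrary, the cosine tends to zero. \qed

\step{3} Let $\theta_\infty\doteq\lim_{Y\to\infty}\theta$. We claim that
$\theta_\infty\rho_\infty=0$ a.e.\ on $I=[-r,L]$. Together with the symmetric statement, by
(\ref{Es}), (\ref{tail}) and (\ref{dom}) this gives $\Es(\infty)\le C_0/L$ for every $L$, and
proves the theorem.

Suppose that $\theta_\infty\rho_\infty>0$ on a set of positive measure. The opposite sign is
handled in the same way. By (\ref{key}), we can find a density point $\bar X$ of this set, and
arbitrarily large $Y_0$, such that
\[
\theta_\infty(\bar X)>0,\qquad\rho(\bar X,Y_0)>0,\qquad0\le\zeta(\bar X,Y_0)\le1 .
\]
Let $w_*\in\,]0,\pi[$ be given by $\cot(w_*/2)=5$. With $\mathcal S$ as in Lemma 4, define
\[
X_*\doteq\max\big\{X\in\mathcal S;\ X\le\bar X,\ w(X,Y_0)\le w_*\big\}.
\]
Since $w=0$ for $X\le-r$, we have $-r\le X_*<\bar X$. By Lemma 4 and maximality, $X_*$ is not the
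left endpoint of a gap of $\mathcal S$. So it is a limit of points of $\mathcal S$ from the right,
and $w(X_*,Y_0)=w_*$. It follows that a.e.\ label in $]X_*,\bar X[$ which is alive at $Y_0$ has
$\rho>0$ and $0\le\zeta\le5$ at $Y_0$. Moreover, a set $Z$ of these labels, of positive measure,
has $\zeta\ge4$ at $Y_0$.

If $Y_0$ is large, Lemma 3 shows that all these labels, as well as $\bar X$, satisfy
\[
\rho(X,Y)\ge\tfrac12\rho(X,Y_0),\qquad
\Big|\zeta(X,Y)-\zeta(X,Y_0)+\int_{Y_0}^Yk(u(X,Y'))\,dY'\Big|\le1\qquad\hbox{for all }Y\ge Y_0 .
\]
By the first inequality, $u(\cdot,Y)$ is nondecreasing on $[X_*,\bar X]$. Since $\bar X$ stays
alive, $\zeta(\bar X,Y)\ge0$. For $X\in Z$ we thus obtain
\[
\int_{Y_0}^Yk(u(X,Y'))\,dY'\le\int_{Y_0}^Yk(u(\bar X,Y'))\,dY'\le2,\qquad\hbox{hence}\qquad
\zeta(X,Y)\ge1 .
\]
The labels in $Z$ therefore do not break after $Y_0$, and
$\theta\alpha\rho(X,Y)\ge\frac14\theta\rho^2(X,Y_0)>0$ for all $Y\ge Y_0$. This
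contradicts (\ref{key}). \qed

\section{Generic complete dissipation}

We now prove Theorem 4.

\step{1} Let $\mathcal O_j\subset\mathcal X$ be the set of data for which every dissipative solution
has $\Es(\infty)<1/j$. Since $\mathcal X$ embeds continuously in $\HH$, Lemma 2 shows that its
complement is closed. By Baire's theorem, it suffices to prove that each $\mathcal O_j$ is dense.

The space $\C^\infty_c\times\C^\infty_c$ is dense in $\mathcal X$. For $\mathcal X=\HH$, this holds
because any constant can be joined to zero with arbitrarily small energy. We thus fix smooth data
$(u_0,u_1)$ supported in $[-r,r]$, a number $L\ge r$ with $C_0/L<1/j$, and $I=[-r,L]$. Constants may
depend on these choices, but not on $N$ or on the solution. By (\ref{dom}),
\begin{equation}\label{bdd}
|\rho|\le C,\qquad|\alpha|\le CY^{1/2}\qquad\hbox{for }X\in I,\ Y_1\le Y\le N .
\end{equation}

\step{2} The main estimate says that, on most of the surviving waves, both $u$ and $\zeta$ are
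$o(Y^{-1/2})$.

\begin{stat}{Lemma 5}
There is a positive function $\omega$, with $\omega(N)\to0$ as $N\to\infty$, such that every
dissipative solution on $\Omega_N$ with data $(u_0,u_1)$ satisfies
\begin{equation}\label{l5}
\int_I\Big(Nu^2+\min\big\{1,N^{1/2}|\zeta|\big\}\Big)\,\theta\rho^2\,dX\le\omega(N)
\qquad\hbox{at }Y=N .
\end{equation}
\end{stat}

\noindent{\bf Proof.} Let $\delta>0$. By (\ref{l3a}) and (\ref{bdd}), there is $Y_0=Y_0(\delta)$ such
that $|\rho(X,Y)-\rho(X,Y_0)|\le\delta$ for $X\in I$, $Y\ge Y_0$. We take $N\ge2Y_0$. On bounded sets,
the coefficients $k\eta\beta^2$ and $k\eta\sigma^2$ in (\ref{sY}), extended by zero outside $\Omega$,
have uniformly bounded variation in $X$. Since the data are smooth, Gronwall's inequality shows that
the variation of $\rho(\cdot,Y_0)$ on $I$ is at most $C_\delta$. Up to finitely many points, we can
thus split $I$ into at most $C_\delta$ open intervals, on each of which $\rho(\cdot,Y_0)$ has
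oscillation $\le\delta$.

On the intervals where $\inf|\rho(\cdot,Y_0)|\le4\delta$, one has $|\rho|\le6\delta$ for all
$Y\ge Y_0$. Calling $I_0$ their union, by (\ref{dec}) we get
\begin{equation}\label{small}
\int_{I_0}\theta\rho^2(X,N)\,dX+\int_{N/2}^N\int_{I_0}u^2\theta\rho^2\,dX\,dY\le C\delta^2 .
\end{equation}

Let $J$ be one of the other intervals. To fix the sign, let $\rho\ge3\delta$ on $J\times[Y_0,N]$.
There $u$ and $k$ are nondecreasing in $X$. By (\ref{len}), (\ref{bdd}) and (\ref{l3b}),
\[
\theta\zeta\ge0,\qquad(\theta\zeta)_Y=\theta\zeta_Y,\qquad\int_J\theta\zeta\,dX\le C_\delta,\qquad
\int_{Y_0}^N|\zeta_Y+k|\,dY\le C_\delta .
\]
Using a tilde for values at $(\tilde X,Y)$, consider the functional
\[
Q(Y)\doteq\iint_{X<\tilde X}\theta\tilde\theta\,(\tilde\zeta-\zeta)\,dX\,d\tilde X,
\qquad X,\tilde X\in J .
\]
It is bounded by $C_\delta$. The derivative of the integrand is
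\[
\theta\tilde\theta\,(\tilde\zeta_Y-\zeta_Y)+\tilde\theta\tilde\zeta\,\theta_Y-\theta\zeta\,\tilde\theta_Y .
\]
The last two terms have total mass $\le C_\delta$, because each $\theta(X,\cdot)$ has variation at most
one. Since $\tilde k\ge k$ for $\tilde X>X$, we deduce
\begin{equation}\label{inter}
\int_{Y_0}^N\iint_{J\times J}\theta\tilde\theta\,|\tilde k-k|\,dX\,d\tilde X\,dY\le C_\delta .
\end{equation}

For fixed $Y$, the measure $d\mu\doteq\theta\rho^2\beta\,dX$ on $J$ satisfies
\[
\mu(J)\int_Jk^2d\mu=\Big(\int_Jk\,d\mu\Big)^2+\frac12\iint|\tilde k-k|^2\,d\mu\,d\mu .
\]
By (\ref{sX}), $\int_Jk\,d\mu$ is the difference of the values of $\sigma$ at the endpoints of $J$.
Using (\ref{flux}), (\ref{inter}) and $|k|\le CY^{-1/4}$, we obtain
\[
\int_{N/2}^N\mu(J)\int_Jk^2\,d\mu\,dY\le C_\delta N^{-1/4}.
\]
As long as $\int_J\theta\,dX>N^{-1/8}$, we have $\mu(J)\ge\delta^2N^{-1/8}$ and can divide by it. Once
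$\int_J\theta\,dX\le N^{-1/8}$, we use instead the monotonicity of $\theta$ and the last bound
in (\ref{dec}). Together these give
\[
\int_{N/2}^N\int_Ju^2\theta\rho^2\,dX\,dY\le C_\delta N^{-1/8}.
\]
By (\ref{mult}) with $(\phi,\psi)=(1,-c_0)$, the integral $\int_Ic^{-1/2}(c-c_0)\theta\rho^2dX$ is
nonincreasing in $Y$. Recalling (\ref{small}), we conclude that
\[
N\int_Iu^2\theta\rho^2(X,N)\,dX\le C\int_{N/2}^N\int_Iu^2\theta\rho^2\,dX\,dY
\le C\delta^2+C_\delta N^{-1/8}.
\]
Since $\delta$ is arbitrary, the left hand side is bounded by a positive function $\omega_1(N)\to0$.

Finally, take $Y=N$. By monotonicity, the subset $J'\subset J$ where
$|u|\le\omega_1^{1/4}N^{-1/2}$ is an interval. Hence
\[
\int_{J\setminus J'}\theta\rho^2\,dX\le\omega_1^{1/2},\qquad\quad
N^{1/2}\int_{J'}\zeta\,\theta\rho^2\,dX=N^{1/2}\int_{J'}c^{1/2}u_X\,dX\le C\omega_1^{1/4}.
\]
The second term in (\ref{l5}) thus has integral at most $C\delta^2+C_\delta\,\omega_1^{1/4}$, for every
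$\delta>0$. \qed

\step{3} We now add two weak incoming pulses. Fix $G\in\C^\infty_c(]0,1[)$ taking both signs, with
$|G''|\le1$. Let $\lambda\in\,]0,1]$ be a small constant, independent of $N$, and set
\[
g(s)\doteq\lambda\,G'(s/\lambda),\qquad\quad\ve\doteq\omega(N)^{1/4}N^{-1/2},
\]
\[
u_0^N(x)\doteq u_0(x)+\ve\,g(|x|-N),\qquad u_1^N(x)\doteq u_1(x)+\ve\,c\big(u_0^N(x)\big)\,g'(|x|-N).
\]
These data converge to $(u_0,u_1)$ in $\mathcal X$ as $N\to\infty$. We will show that they lie in
$\mathcal O_j$ for $N$ large.

Consider any dissipative solution with these data. Its restriction to $\Omega_N$ is a solution with
the unperturbed data, so Section 4 and Lemma 5 apply to it. We study it on the strip
\[
\Sigma\doteq\{N\le Y\le N+\lambda,\ -Y\le X\le L\}.
\]
Below, the constants $C$ do not depend on $\lambda$, and $o(\cdot)$ refers to $N\to\infty$, uniformly
over all solutions. On the left side of $\Sigma$ we have $\beta=1+o(1)$ and
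$\sigma=\frac\ve2g'(Y-N)+o(\ve)$. Let $\bar X\le L$ be the largest value such that
\begin{equation}\label{boot}
|\beta-1|\le\tfrac14,\qquad|\sigma|\le\ve\qquad\hbox{on }\Sigma\cap\{X\le\bar X\}.
\end{equation}
On this set $\eta=1$ and $|u_Y|\le3\ve$. The next estimates are all restricted to $X\le\bar X$.

For $X\le-r$ we have $|u|\le4\ve$. By (\ref{tri}), the integrals of $\theta\rho^2$ and of
$\theta\alpha^2$ over $[-Y,-r]$ are bounded by $C\ve^2$ and $CN$, respectively. Hence
\[
\int_{-Y}^{-r}|\sigma_X|\,dX\le C\ve^3,\qquad\quad\int_{-Y}^{-r}|\beta_X|\,dX\le C\ve^2N=o(1).
\]
So the pulse reaches the outgoing waves essentially unchanged.

For $X\in I$ we have $|u(X,Y)|\le|u(X,N)|+3\lambda\ve$. By (\ref{bdd}) and (\ref{sY}),
\begin{equation}\label{win}
|\rho(X,Y)-\rho(X,N)|\le C\ve^2N^{1/2}=o(\ve),\qquad|\alpha(X,Y)-\alpha(X,N)|\le C .
\end{equation}
By Lemma 5, $\int_I|u|\theta\rho^2(X,N)\,dX\le C(\omega/N)^{1/2}=o(\ve)$. Using also (\ref{len}) at
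$Y=N$, we get
\[
\int_I|\sigma_X|\,dX\le C\lambda\ve+o(\ve),\qquad\quad\int_I|\beta_X|\,dX\le C\ve .
\]
For $\lambda$ small and $N$ large, these bounds strictly improve (\ref{boot}). Since $\beta$ and
$\sigma$ are Lipschitz in $X$, it follows that $\bar X=L$. As $c^{-1/2}=2+o(1)$ on $\Sigma$, we
conclude that for $X\in I$
\begin{equation}\label{pulse}
\big|u(X,Y)-u(X,N)-\ve\,g(Y-N)\big|\le\big(C\lambda^2+o(1)\big)\,\ve .
\end{equation}

\step{4} Let $I'\subset I$ be the set where $|u|+|\zeta|\le\omega^{1/8}\ve$ at $Y=N$. By (\ref{l5}) and
Chebyshev's inequality,
\begin{equation}\label{cheb}
\int_{I\setminus I'}\theta\rho^2(X,N)\,dX\le C\omega^{1/4}.
\end{equation}
For $X\in I'$ we have $k=O(\ve)$ throughout the strip. By (\ref{ric}), $\zeta$ remains $O(\ve)$, and in
particular $\rho$ does not vanish. From (\ref{ric}) and (\ref{pulse}) we obtain
\[
\big|\zeta(X,N+\lambda s)+k'(0)\,\ve\lambda^2G(s)\big|\le\big(C\lambda^3+o(1)\big)\,\ve,
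\qquad s\in[0,1].
\]
By (A2), $k'(0)>0$. We fix $\lambda$ small enough and then take $N$ large. Since $G$ takes both signs,
so do $\zeta(X,\cdot)$ and $\alpha(X,\cdot)$. Rule (D) then gives $\theta(X,N+\lambda)=0$ for a.e.\
$X\in I'$. Combining this with (\ref{win}), (\ref{cheb}), (\ref{flux}) and (\ref{boot}), we find
\[
\int_{-N-\lambda}^Lc^{1/2}\theta\rho^2(X,N+\lambda)\,dX=o(1),\qquad
\int_L^{N+\lambda}c^{1/2}\eta\sigma^2(L,Y)\,dY\le\frac{C_0}L+o(1).
\]
The pulse coming from the right yields the two symmetric estimates. These four integrals make up the
outgoing energy flux from the region
\[
D\doteq\Omega\cap\Big(\{X\le L,\ Y\le N+\lambda\}\cup\{X\le N+\lambda,\ Y\le L\}\Big),
\]
whose base contains the support of the data. Calling $\E_0^N$ their energy and integrating (\ref{b2})
over $D$, for $N$ large we obtain
\[
\Es(\infty)\le\E_0^N-\nu(D)\le\frac{C_0}L+o(1)<\frac1j .
\]
Hence $\mathcal O_j$ is dense, and Theorem 4 is proved. \qed

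\noindent{\bf Remark 1.} Theorem 4 fails for monotone wave speeds. If $c'\ge0$, then by (\ref{sY}) both
$\alpha$ and $-\rho$ are nondecreasing on every vertical line where $R_0(X)<0$. These waves never
break. By (\ref{Es}), $\Es(\infty)>0$ whenever $R_0<0$ on a set of positive measure.

\medskip
\noindent{\bf Remark 2.} Under (A1)--(A2), the exceptional set in $H^1\times\LL^2$ is not empty. To see
this, we imitate the exponential solution of (\ref{model}). Set $(\alpha_\infty,\rho_\infty)=(1,0)$ for
$X<0$, and $(\alpha_\infty,\rho_\infty)=(0,1)$ for $X>0$. On the domain
$\{Y\ge Y_*,\ -2Y\le X\le\delta\}$, consider the equations
\[
\alpha=\alpha_\infty+\int_Y^\infty k\beta^2\rho\,dY',\qquad
\rho=\rho_\infty+\int_Y^\infty k\sigma^2\alpha\,dY',
\]
\[
\beta=1-\int_0^Xk\alpha^2\sigma\,dX',\qquad\sigma=-e^{-Y}-\int_0^Xk\rho^2\beta\,dX',
\]
where $u$ is defined by $V(u)=-\int_Y^\infty\beta\sigma\,dY'$. On the ball
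\[
\sup\Big\{e^{Y/2}\big(|\alpha-\alpha_\infty|+|\rho-\rho_\infty|+|\beta-1|\big)
+e^Y|\sigma+e^{-Y}|\Big\}\le\tfrac12
\]
one has $0<k\le Ce^{-Y}$. In this weighted norm, the four integrals have size and Lipschitz constant
$O(\delta+Y_*e^{-Y_*/2})$. For $\delta$ small and $Y_*$ large there is thus a fixed point, and it
satisfies $\alpha,\beta>0$. Since $(\beta\sigma)_X=(\alpha\rho)_Y$ and $\alpha_\infty\rho_\infty=0$, we
also have $V(u)_X=\alpha\rho$. So (\ref{sY})--(\ref{sX}) hold with $\theta=\eta=1$.

On a level curve where $t$ is large, this solution defines Lipschitz data on a half line, decaying
exponentially as $x\to-\infty$. We extend them to data in $H^1\times\LL^2$. The system is invariant
under a change of labels $X\mapsto f(X)$, $(\alpha,\rho)\mapsto(\alpha,\rho)/\sqrt{f'}$, and likewise in
$Y$. As long as $\alpha,\beta>0$, the weights equal $1$ and the solution is unique by Gronwall's
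inequality. Hence every dissipative solution with these data agrees with the one above to the left of
the characteristic $X=\delta$. The waves with $0<X<\delta$ steepen forever without breaking, and their
energy does not tend to zero.

\end{document}
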